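\documentclass[10pt,reqno]{amsart}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title[The Vlasov--Poisson--Boltzmann system for fermions]{Global smooth solutions of the\\ Vlasov--Poisson--Boltzmann system for fermions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Uehling--Uhlenbeck operator, Vlasov--Poisson system, compensated integrability}
\subjclass[2020]{35Q20, 35Q83, 82C40}

\begin{abstract}
We prove that the Vlasov--Poisson--Boltzmann system for Fermi--Dirac particles in $\R^3$ has a unique global smooth solution for every Schwartz initial datum with values in $[0,1]$. The field may be repulsive or attractive. The collision kernels include the cutoff soft potentials with $-3<\gamma<-1/3$ and the screened Coulomb kernel of the electron gas. Velocity moments are propagated by applying compensated integrability to each dyadic velocity shell. The density is then bounded by showing that the trajectories through any given point spread out linearly, except for a set of velocities of finite volume.
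\end{abstract}

\maketitle

\section{Introduction}

A gas of fermions that collide and also interact through their Coulomb or Newton field is described, for $t\ge0$ and $x,v\in\R^3$, by
\begin{equation}\label{sys}
\begin{cases}
\partial_t f+v\cdot\nabla_x f+E\cdot\nabla_v f=Q(f),\\[1mm]
E=\lambda\,\dfrac{x}{4\pi|x|^3}\ast\rho,\qquad \rho=\displaystyle\int_{\R^3}f\rd v .
\end{cases}
\end{equation}
The distribution function obeys the Pauli bound $0\le f\le1$. The constant $\lambda\in\R$ is positive for an electron gas and negative for a gravitating one. Collisions are modeled by the Uehling--Uhlenbeck operator \cite{UU}
\[
Q(f)=\int_{\R^3}\int_{\mathbb S^2}B(|u|,\theta)\big[f'f_*'(1-f)(1-f_*)-ff_*(1-f')(1-f_*')\big]\rd\sigma\rd v_* .
\]
Here $u=v-v_*$, $\theta$ is the angle between $u$ and $\sigma$, and $f_*,f',f_*'$ are the values of $f(t,x,\cdot)$ at
\[
v_*,\qquad v'=\tfrac12(v+v_*+|u|\sigma),\qquad v_*'=\tfrac12(v+v_*-|u|\sigma).
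\]
The bracket is even in $\sigma$, so there is no loss in supposing that $B$ vanishes for $\theta>\pi/2$. We assume that $B$ is measurable and that
\begin{equation}\label{kernel}
0\le B(|u|,\theta)\le C_B\,|u|^\gamma\,\theta^{-3/2}\,\mathbf 1_{\{\theta\le\pi/2\}},\qquad -3<\gamma<-\tfrac13 .
\end{equation}
Mass and energy are constant along rapidly decreasing solutions:
\begin{equation}\label{cons}
\frac{\mathrm d}{\mathrm dt}\iint f\rd v\rd x=0,\qquad
\frac{\mathrm d}{\mathrm dt}\left(\iint|v|^2f\rd v\rd x+\lambda\iint\frac{\rho(x)\rho(y)}{4\pi|x-y|}\rd x\rd y\right)=0 .
\end{equation}
With the Pauli bound, this controls $\rho$ in $L^1\cap L^{5/3}(\R^3)$. The continuation criterion for smooth solutions, however, asks for a bound in $L^\infty$.

We prove such a bound for data of any size; see Theorem \ref{main}. The known proofs for the collisionless system use that $f$ is constant along trajectories, so that a particle can become fast only by being accelerated. Collisions create fast particles by themselves, at a rate that grows with the density, and the field may then focus them. Our argument has three parts.

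(i) The particles with speed of order $N$ define a positive symmetric tensor in space-time. Serre's compensated integrability \cite{Se1,Se2} bounds their density in $L^2_{t,x}$ in terms of the mass and momentum that they exchange with the rest of the gas.

(ii) A Povzner-type inequality that survives Pauli blocking bounds this exchange in terms of the same $L^2_{t,x}$ norms. The two estimates close when $\gamma<-1/3$, and all velocity moments are propagated.

(iii) Moments give $\nabla E\in L^p$ for $1<p<\infty$, which does not control the flow pointwise. We show that the trajectories through a given point still separate linearly, apart from a set of velocities of finite volume. By the Pauli bound, the exceptional velocities contribute at most this volume to the density.

Section \ref{sec:results} states the results and relates them to earlier work. Section \ref{sec:CI} contains the compensated integrability estimate, and Section \ref{sec:coll} the inequalities for the collision operator. Moments are treated in Section \ref{sec:mom}. In Section \ref{sec:dens} we bound the density and conclude. The local theory is given in Appendix \ref{app}.

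\section{Description of results}\label{sec:results}

Without collisions, global smooth solutions of \eqref{sys} with large data were obtained by Pfaffelmoser \cite{Pf} and by Lions and Perthame \cite{LP}. Andr\'easson \cite{An} treated the semiconductor model, in which the particles scatter on a background instead of on each other.

Without the field, Dolbeault \cite{Do} proved global existence and uniqueness when $B$ is integrable over $\R^3\times\mathbb S^2$. The Pauli bound then controls the collision frequency. For non-integrable kernels there are global weak solutions \cite{Li,Lu}, and regular solutions near equilibrium or vacuum \cite{JXZ,OW}. Recently Golding and Henderson \cite{GH} constructed large global classical solutions of the Landau--Fermi--Dirac equation with Coulomb potential, whose homogeneity corresponds to $\gamma=-3$. To our knowledge, global regularity for the coupled system \eqref{sys} with large data and a non-integrable kernel has been open.

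\subsection{Main result}
A \emph{smooth solution} on $[0,T)$ is a solution $f\in C^1([0,T);\mathcal S(\R^6))$ of \eqref{sys} with $0\le f\le1$, where $\mathcal S$ is the Schwartz space.

\begin{theorem}\label{main}
Let $\lambda\in\R$ and let $B$ satisfy \eqref{kernel}. For every $f_0\in\mathcal S(\R^6)$ with $0\le f_0\le1$, system \eqref{sys} has a unique smooth solution on $[0,\infty)$ with $f(0)=f_0$.
\end{theorem}

No symmetry is assumed, and the datum may contain both vacuum regions $\{f_0=0\}$ and saturated regions $\{f_0=1\}$.

\subsection{Admissible kernels}
Condition \eqref{kernel} covers the kernels $|u|^\gamma b(\theta)$ with $b$ bounded and $-3<\gamma<-1/3$. It covers the $s$-wave kernel $|u|/(1+a^2|u|^2)$, $a\neq0$, with $\gamma=-1$. It also covers the Born kernel of the screened Coulomb potential,
\[
B=|u|\left(\frac1{q_0^2+|u|^2\sin^2(\theta/2)}-\frac1{q_0^2+|u|^2\cos^2(\theta/2)}\right)^2,\qquad q_0>0 .
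\]
Indeed $(q_0^2+q^2)^{-2}\le Cq^{-3/2}$, so that \eqref{kernel} holds with $\gamma=-1/2$. The angular integral of this kernel decays only like $|u|^{-1}$.

The exponent $-1/3$ has a heuristic explanation. A cloud that fills the velocities $|v|\le N$ in a ball of radius $N^{-5/3}$ has energy of order one. Its collision frequency is $N^{3+\gamma}$ and it disperses in time $N^{-8/3}$. Each of its particles therefore collides about $N^{\gamma+1/3}$ times, and $\gamma<-1/3$ is the whole energy-subcritical range. We make no claim for $\gamma\ge-1/3$, and in particular none for hard spheres.

\subsection{Two a priori estimates}
Write $z=(x,v)$, $\jb y=(1+|y|^2)^{1/2}$, and
\[
\|g\|_k=\sup_{z\in\R^6}\jb z^k|g(z)|,\qquad M_k(t)=\iint\jb v^kf(t,x,v)\rd v\rd x .
\]
Let $f$ be a smooth solution on $[0,T)$ with $T<\infty$. Theorem \ref{main} is deduced from the following statements.

\begin{proposition}\label{moments}
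For every $k\ge0$ we have $\sup_{t<T}M_k(t)\le C$.
\end{proposition}

\begin{proposition}\label{density}
We have $\sup_{t<T}\|\rho(t)\|_{L^\infty}\le C$.
\end{proposition}

Here and below, $C$ may depend on $T,\lambda,\gamma,C_B$, on the exponents involved and on finitely many norms $\|f_0\|_k$. No derivative of $f_0$ enters these two bounds.

Serre \cite{Se1,Se2} introduced the mass-momentum tensor of a kinetic equation into compensated integrability. Wang \cite{Wa} used this theory to obtain a density estimate, energy conservation and moment propagation for the collisionless Vlasov--Poisson system. The proof of Proposition \ref{moments} needs a version that is localized in velocity. The use of maximal functions along trajectories in the proof of Proposition \ref{density} is due to Crippa and De Lellis \cite{CDL}. Here it is applied to a three-dimensional family of trajectories, which is a null set in phase space.

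\subsection{Consequences of the conservation laws}
Splitting the velocity integral at a suitable radius and using $f\le1$ gives
\begin{equation}\label{interp}
\int\jb v^jf\rd v\le C\Big(\int\jb v^kf\rd v\Big)^{\frac{j+3}{k+3}},\qquad0\le j\le k .
\end{equation}
By the Hardy--Littlewood--Sobolev (HLS) inequality and \eqref{interp}, the potential energy is bounded in absolute value by
\[
C\|\rho\|_{L^{6/5}}^2\le C\|\rho\|_{L^1}^{7/6}\|\rho\|_{L^{5/3}}^{5/6}\le CM_2^{1/2}.
\]
Hence \eqref{cons} and the HLS inequality yield, for either sign of $\lambda$,
\begin{equation}\label{energy}
M_2(t)+\|\rho(t)\|_{L^{5/3}}+\|E(t)\|_{L^{15/4}}\le C .
\end{equation}

\section{Compensated integrability}\label{sec:CI}

We use the following case of \cite[Theorem 2.3]{Se1}.

\begin{proposition}[Serre]\label{serre}
Let $\Omega\subset\R^4$ be a bounded convex open set with outer normal $\nu$. If $A\in C^1(\overline\Omega)$ takes values in the positive semi-definite symmetric $4\times4$ matrices, then
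\[
\int_\Omega(\det A)^{1/3}\le c\,\big(\|A\nu\|_{L^1(\partial\Omega)}+\|\operatorname{Div}A\|_{L^1(\Omega)}\big)^{4/3},
\]
where $\operatorname{Div}$ is the row-wise divergence and $c$ is an absolute constant.
\end{proposition}

\subsection{A positive tensor for each velocity shell}
The letters $N,L$ range over $\{1,2,4,\dots\}$. Fix a smooth partition of unity $\sum_N\chi_N(v)=1$, with $\chi_N\ge0$ supported in $\{N/2\le\jb v\le2N\}$ and $|\nabla^j\chi_N|\le CN^{-j}$ for $j\le2$. Set $\Phi_N(v)=\chi_N(v)(1,v/N)\in\R^4$ and
\[
\rho_N=\int\chi_Nf\rd v,\qquad A_N=\int\chi_N\,\Big(1,\frac vN\Big)\otimes\Big(1,\frac vN\Big)f\rd v .
\]
In the variables $(s,x)=(Nt,x)$, system \eqref{sys} gives
\begin{equation}\label{div}
\operatorname{Div}_{s,x}A_N=N^{-1}S_N,\qquad S_N=\int\big(\Phi_N\,Q(f)+f\,E\cdot\nabla_v\Phi_N\big)\rd v .
\end{equation}

The Pauli bound implies
\begin{equation}\label{det}
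\rho_N\le CN^3,\qquad \det A_N\ge cN^{-6}\rho_N^6 .
\end{equation}
The first inequality is immediate. For the second, suppose $\rho_N>0$, let $\bar v$ be the mean velocity of $\chi_Nf$, and put $\Pi=\int(v-\bar v)\otimes(v-\bar v)\chi_Nf\rd v$. Then $\det A_N=N^{-6}\rho_N\det\Pi$. After a volume-preserving affine change of $v$, we may suppose that $\bar v=0$ and that $\Pi$ is scalar. Since $0\le\chi_Nf\le1$, we get $3(\det\Pi)^{1/3}=\operatorname{tr}\Pi\ge c\rho_N^{5/3}$.

\subsection{A space-time estimate}
Fix $T'<T$. No constant will depend on $T'$. With norms taken over $[0,T']\times\R^3$, define
\[
m_N=\|\rho_N\|_{L^\infty_tL^1_x},\qquad \tau_N=\|S_N\|_{L^1_{t,x}},\qquad R_N=\|\rho_N\|_{L^2_{t,x}} .
\]

\begin{lemma}\label{shell}
We have $R_N^2\le CN\,m_N^{1/3}(m_N+\tau_N)$.
\end{lemma}

\begin{proof}
We may assume $m_N>0$. Divide $[0,T']$ into at most $1+\tau_N/m_N$ intervals $[t_0,t_1]$ on each of which the $L^1_{t,x}$ norm of $S_N$ is at most $m_N$. Apply Proposition \ref{serre} to $A_N$ on $(Nt_0,Nt_1)\times\{|x|<r\}$ and let $r\to\infty$. The lateral boundary term tends to zero. The top and bottom terms are at most $Cm_N$. By \eqref{div} and \eqref{det},
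\[
N^{-1}\int_{t_0}^{t_1}\int\rho_N^2\rd x\rd t\le Cm_N^{4/3}.
\]
Summing over the intervals gives the result.
\end{proof}

\section{Estimates for the collision operator}\label{sec:coll}

\subsection{Moment inequalities}
In this subsection $f=f(v)$ is rapidly decreasing and $0\le f\le1$. Put
\[
\beta=\min\{|\gamma|,\tfrac12\},\qquad\varepsilon=\beta-\tfrac13\in(0,\tfrac16],
\]
and define
\[
\mathcal E_{\kappa,\mu}=\iint_{|w|\le|v|}\jb v^{\kappa-\beta-\mu}\jb w^\mu f(v)f(w)\rd w\rd v+\int\jb v^{\kappa-2}f\rd v .
\]

\begin{lemma}\label{povzner}
Let $\kappa>2$ and $\psi(v)=\jb v^\kappa$. Then
\begin{equation}\label{onesided}
\int Q(f)\psi\rd v\le C\mathcal E_{\kappa,5/2}.
\end{equation}
Moreover, there is $C_1=C_1(\kappa)>0$ such that every $\phi\in C^2(\R^3)$ with $|\nabla^2\phi|\le\jb v^{\kappa-2}$ satisfies
\begin{equation}\label{twosided}
\Big|\int Q(f)\phi\rd v\Big|+C_1\int Q(f)\psi\rd v\le C\mathcal E_{\kappa,3/2}.
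\end{equation}
\end{lemma}

\begin{proof}
Write $[\phi]=\phi'+\phi_*'-\phi-\phi_*$. The usual symmetries of collisions give
\begin{align}
\int Q(f)\phi\rd v&=\frac12\iiint Bff_*(1-f')(1-f_*')[\phi]\rd\sigma\rd v_*\rd v\label{weak1}\\
&=\frac12\iiint Bff_*[\phi]\rd\sigma\rd v_*\rd v-\iiint Bff_*f'[\phi]\rd\sigma\rd v_*\rd v.\label{weak2}
\end{align}
The quartic term drops out because it is odd under the exchange of incoming and outgoing velocities.

Set
\[
h=v'-v=v_*-v_*',\qquad W=(1+|v|^2+|v_*|^2)^{1/2},\qquad\ell=\min\{\jb v,\jb{v_*}\}.
\]
The four velocities are the vertices of a rectangle on which $\jb\cdot\le W$. Its sides are
\begin{equation}\label{sides}
|h|=|u|\sin(\theta/2)\le|u|\cos(\theta/2)=|v'-v_*| .
\end{equation}
Since $[\phi]$ is a mixed second difference over this rectangle,
\begin{equation}\label{second}
|[\phi]|+|[\psi]|\le C\theta|u|^2W^{\kappa-2}.
\end{equation}
Thus the region $|u|\le1$ contributes at most $C\int\jb v^{\kappa-2}f\rd v$ to each integral in \eqref{weak1} and \eqref{weak2}. From now on $|u|\ge1$, so that $B\le C|u|^{-\beta}\theta^{-3/2}$.

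\smallskip
\emph{Step 1: proof of \eqref{onesided}.}
By \eqref{weak1} and symmetry, it suffices to bound $\int B[\psi]_+\rd\sigma$ when $|v_*|\le|v|$. The function $\psi$ is convex in $|v|^2$. Hence $[\psi]>0$ requires one of the outgoing speeds to be less than $|v_*|$. In that case $|h|\le2|v_*|$ by \eqref{sides}. The square of the other outgoing speed is at most $|v|^2+|v_*|^2$, so $[\psi]\le CW^{\kappa-2}|v_*|^2$. Together with \eqref{second}, this gives
\[
\int B[\psi]_+\rd\sigma\le C|u|^{-\beta}W^{\kappa-2}\min\{|v_*|,|u|\}^2\min\{1,|v_*|/|u|\}^{1/2}.
\]
If $\jb{v_*}\le\jb v/2$, then $|u|$, $W$ and $\jb v$ are comparable. Otherwise $\jb{v_*}$, $W$ and $\jb v$ are comparable, and the right-hand side is at most $CW^{\kappa-\beta}$. In both cases it is at most $C\jb v^{\kappa-\beta-5/2}\jb{v_*}^{5/2}$.

\smallskip
\emph{Step 2: the quadratic term in \eqref{weak2}.}
This step is a variant of Povzner's inequality \cite{Po}. A bar denotes the average over the azimuth $\varphi$ of $\sigma$ around $u$, at fixed $\theta$. Let $\eta=\sin^2(\theta/2)\le1/2$. We have $\bar h=-\eta u$ and
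\[
[\phi]=h\cdot(\nabla\phi(v)-\nabla\phi(v_*))+O(|h|^2W^{\kappa-2}),
\]
and likewise for $\psi$. Therefore
\begin{equation}\label{average}
\big|\overline{[\phi]}\big|+\big|\overline{[\psi]}\big|\le C\eta|u|^2W^{\kappa-2}.
\end{equation}

Suppose $a_*=\jb{v_*}^2\le a=\jb v^2$, and let $p=\kappa/2>1$. A direct computation gives $\jb{v'}^2=y+\zeta$ and $\jb{v_*'}^2=y_*-\zeta$, where
\[
y=a-\eta(a-a_*),\qquad y_*=a_*+\eta(a-a_*),\qquad\zeta=|v\times v_*|\sin\theta\cos\varphi .
\]
We have $\zeta^2\le4\eta aa_*$. Also $|\zeta|\le\min\{y,y_*\}$, because $y+\zeta$ and $y_*-\zeta$ are positive for every $\varphi$. Using $(1+r)^p\le1+pr+Cr^2$ for $|r|\le1$, we find
\[
\overline{[\psi]}\le(y^p+y_*^p-a^p-a_*^p)+C\eta\,aa_*\max\{a^{p-2},a_*^{p-2}\}.
\]
The expression in parentheses is convex in $\eta$ and vanishes at $\eta=0$. Comparing with its value at $\eta=1/2$ bounds it by $2\eta\big(2^{1-p}(a+a_*)^p-a^p\big)$. It follows that $\overline{[\psi]}\le-c\eta W^\kappa$ whenever $\ell\le c_0W$, for a small $c_0=c_0(\kappa)>0$.

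By \eqref{average}, we can thus choose $C_1$ so that
\[
\big|\overline{[\phi]}\big|+C_1\overline{[\psi]}\le C|u|^2W^{\kappa-2}\mathbf 1_{\{\ell>c_0W\}}.
\]
The integral of the right-hand side against $Bff_*$ is at most $C\mathcal E_{\kappa,3/2}$.

\smallskip
\emph{Step 3: the cubic term in \eqref{weak2}.}
By \eqref{second}, it remains to show that
\begin{equation}\label{cubic}
\iiint|u|^{2-\beta}\theta^{-1/2}W^{\kappa-2}ff_*f'\rd\sigma\rd v_*\rd v\le C\mathcal E_{\kappa,3/2},
\end{equation}
the integral being taken over $\theta\le\pi/2$. We split it into three regions and use the Pauli bound on a different factor in each.

Where $|h|\le4\ell$, we use $f'\le1$ and $\theta\le C\ell/|u|$. Integration in $\sigma$ leaves $ff_*$ multiplied by
\[
C|u|^{1/2-\beta}\ell^{3/2}W^{\kappa-2}\le CW^{\kappa-\beta-3/2}\ell^{3/2},
\]
as required.

In the other two regions we write the measure in Carleman's form \cite{Ca},
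\[
\mathrm d\sigma\rd v_*\rd v=\frac4{|u|}\,\delta\big((v-v')\cdot(v_*-v')\big)\rd v'\rd v_*\rd v .
\]
This identity holds because the argument of $\delta$ equals $|v'-\frac12(v+v_*)|^2-\frac14|u|^2$.

Suppose that $|h|>4\ell$ and $\ell=\jb{v_*}$. By \eqref{sides}, the quantities $\jb v,\jb{v'},|u|,W$ are comparable. We use $f_*\le1$. For fixed $(v,v')$, the velocity $v_*$ lies in a planar disc of radius at most $|h|/4$, so $\int\delta\rd v_*\le C|h|$. This leaves $ff'$ multiplied by
\[
C\jb v^{\kappa-\beta-1}\big(\jb v/|h|\big)^{1/2}|h|\le C\jb v^{\kappa-\beta}.
\]
Since $\jb v$ and $\jb{v'}$ are comparable, the integral is at most $C\mathcal E_{\kappa,3/2}$.

Suppose finally that $|h|>4\ell$ and $\ell=\jb v$. Then $\jb{v'}$ is comparable to $|h|$, and $\jb{v_*},|v_*-v'|,|u|,W$ are comparable. We use $f\le1$. For fixed $(v',v_*)$, the velocity $v$ lies in a planar disc of radius $C\jb{v'}$, so $\int\delta\rd v\le C\jb{v'}^2/\jb{v_*}$. This leaves $f_*f'$ multiplied by
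\[
C\jb{v_*}^{\kappa-\beta-3/2}\jb{v'}^{3/2}
\]
on a set where $\jb{v'}\le C\jb{v_*}$. This proves \eqref{cubic}, and with Step 2 it proves \eqref{twosided}.
\end{proof}

\subsection{Pointwise bounds for the gain term}
For functions on $\R^6$ let
\[
Q^+(g_1,g_2)=\iint B\,g_1(x,v')g_2(x,v_*')\rd\sigma\rd v_*,\qquad I(g)=\int|v-w|^\gamma|g(x,w)|\rd w .
\]
We use two standard changes of variables; compare \cite{ADVW}. For $b\ge0$ supported in $(0,\pi/2]$,
\begin{equation}\label{change}
\begin{aligned}
\iint|u|^\gamma b(\theta)|g_*'|\rd\sigma\rd v_*&=I(g)\int_{\mathbb S^2}b(\theta)\cos^{-3-\gamma}(\theta/2)\rd\sigma,\\
\iint|u|^\gamma b(\theta)|g'|\rd\sigma\rd v_*&=I(g)\int_{\mathbb S^2}b(\theta)\sin^{-3-\gamma}(\theta/2)\rd\sigma .
\end{aligned}
\end{equation}
To check them, use polar coordinates in $u$. At fixed $\theta$, the vectors $v-v_*'$ and $v-v'$ have lengths $|u|\cos(\theta/2)$ and $|u|\sin(\theta/2)$, and their directions are uniformly distributed by rotation invariance.

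\begin{lemma}\label{gain}
For $k\ge3$ we have, pointwise,
\begin{equation}\label{tame}
\jb z^k|Q^+(g_1,g_2)|\le C\big(\|g_1\|_kI(g_2)+\|g_2\|_kI(g_1)\big).
\end{equation}
There is also $K=K(\gamma)$ such that, whenever $0\le f\le1$,
\begin{equation}\label{gainmom}
Q^+(f,f)(x,v)\le C\jb v^{-4}\Big(1+\int\jb w^Kf(x,w)\rd w\Big).
\end{equation}
\end{lemma}

\begin{proof}
Write $z'=(x,v')$, and define $z_*$ and $z_*'$ in the same way. The region $\jb{z'}\ge\jb z/2$ gives the first term of \eqref{tame}, by the first identity in \eqref{change}. In the complementary region, the identity $\jb{z'}^2+\jb{z_*'}^2=\jb z^2+\jb{z_*}^2$ implies $\jb{z_*'}\ge c|u|$, while $|u|\sin(\theta/2)=|z-z'|\ge\jb z/2$. Thus $\jb z\le C\sin(\theta/2)\jb{z_*'}$, and the second identity in \eqref{change} gives the second term.

For \eqref{gainmom}, let $F=\jb v^4f$. Since $\jb v\le\jb{v'}\jb{v_*'}$, H\"older's inequality on $\{\theta\le\pi/2\}$ yields
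\[
\jb v^4Q^+(f,f)\le C\Big(\iint|u|^\gamma\theta^{3/2}(F')^8\rd\sigma\rd v_*\Big)^{\frac18}
\Big(\iint|u|^\gamma\theta^{-27/14}(F_*')^{8/7}\rd\sigma\rd v_*\Big)^{\frac78}.
\]
Both angular integrals produced by \eqref{change} are finite. Both $F^8$ and $F^{8/7}$ are at most $\jb v^{32}f$. The right-hand side is therefore at most $CI(\jb v^{32}f)$.

Choose conjugate exponents $q,q'\in(1,\infty)$ with $q'|\gamma|<3$. For $|v-w|\le1$, Young's inequality gives $|v-w|^\gamma\jb w^{32}f\le|v-w|^{\gamma q'}+\jb w^{32q}f$. Hence \eqref{gainmom} holds with $K=32q$.
\end{proof}

\section{Propagation of velocity moments}\label{sec:mom}

\subsection{Dyadic inequalities}
Time integrals and suprema in this section are over $[0,T']$. For $\kappa>2$ let
\[
Y_\kappa=1+\sup_tM_\kappa+\sum_NN^\kappa\tau_N .
\]
This quantity is finite because $f$ is a smooth solution. We also set
\[
J_N=\frac1N\iint|E|\rho_N\rd x\rd t,\qquad
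H_N^\mu=N^{-\beta}\sum_{L\le N}\Big(\frac LN\Big)^\mu\iint\rho_N\rho_L\rd x\rd t .
\]

\begin{lemma}
For every $\kappa>2$,
\begin{align}
Y_\kappa&\le C\Big(1+\sup_tM_{\kappa-2}+\sum_NN^\kappa\big(J_N+H_N^{3/2}\big)\Big),\label{Y}\\
\sup_tM_\kappa&\le C\Big(1+\sup_tM_{\kappa-2}+\sum_NN^\kappa\big(J_N+H_N^{5/2}\big)\Big).\label{M}
\end{align}
\end{lemma}

\begin{proof}
With $\psi=\jb v^\kappa$, we have
\begin{equation}\label{momid}
M_\kappa(t)-M_\kappa(0)=\int_0^t\iint\big(f\,E\cdot\nabla\psi+Q(f)\psi\big)\rd v\rd x\rd s .
\end{equation}
The field term is bounded in absolute value by $C\sum_NN^\kappa J_N$. Inserting the partition of unity shows that
\[
\iint\mathcal E_{\kappa,\mu}\rd x\rd t\le C\sup_tM_{\kappa-2}+C\sum_NN^\kappa H_N^\mu .
\]
So \eqref{M} follows from \eqref{onesided}.

Let $\Phi_N^i$, $0\le i\le3$, be the components of $\Phi_N$. For any choice of signs, the function $\phi=\sum_{N,i}\pm N^\kappa\Phi_N^i$ satisfies $|\nabla^2\phi|\le C\jb v^{\kappa-2}$. At each point $(t,x)$, choose the signs of $\int Q(f)\Phi_N^i\rd v$ and apply \eqref{twosided}. For a fixed constant $C_2>0$ we obtain
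\[
\sum_NN^\kappa|S_N|+C_2\int Q(f)\psi\rd v\le C\mathcal E_{\kappa,3/2}+C|E|\int\jb v^{\kappa-1}f\rd v .
\]
Integrating over $[0,t]\times\R^3$ and using \eqref{momid} proves \eqref{Y}.
\end{proof}

The terms on the right are estimated by \eqref{det} and H\"older's inequality. For $r\ge2$,
\begin{equation}\label{holder}
\iint\rho_N\rho_L\rd x\rd t\le\min\{CL^3m_N,\,R_NR_L\},\qquad
J_N\le\frac CN\,\|E\|_{L^\infty_tL^r_x}\,R_N^{2/r}m_N^{1-2/r}.
\end{equation}
In particular $H_N^\mu\le CN^3$. We shall also use $m_N\le CN^{-k}\sup_tM_k$.

\subsection{Proof of Proposition \ref{moments}}

\emph{Step 1: from the energy to the moment of order $13/4$.}
Let $\kappa=13/4$ and $Y=Y_\kappa$. We have $m_N+\tau_N\le CYN^{-13/4}$, and $m_N\le CN^{-2}$ by \eqref{energy}. Lemma \ref{shell} gives
\[
R_N^2\le CYN^{-35/12}.
\]
Since $35/24<3/2$, it follows that
\[
N^\kappa H_N^{3/2}\le CYN^{13/4-\beta}\sum_{L\le N}\Big(\frac LN\Big)^{3/2}(NL)^{-35/24}\le CYN^{1/3-\beta}=CYN^{-\varepsilon}.
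\]
Taking $r=15/4$ in \eqref{holder}, we also get
\[
N^\kappa J_N\le CN^{9/4}\big(YN^{-35/12}\big)^{4/15}\big(YN^{-13/4}\big)^{7/15}=CY^{11/15}N^{-2/45}.
\]
We insert these bounds in \eqref{Y}, using $H_N^{3/2}\le CN^3$ instead when $N\le N_0$. This gives
\[
Y\le C(N_0)+CN_0^{-\varepsilon}Y+CY^{11/15}.
\]
For $N_0$ large we conclude that $Y\le C$, and hence $M_{13/4}\le C$.

\smallskip
\emph{Step 2: from order $k$ to order $k+\varepsilon/2$.}
Suppose that $M_k\le C$ for some $k\ge13/4$. Now let $\kappa=k-5/12>2$ and $Y=Y_\kappa$. Since $m_N\le CN^{-k}$, Lemma \ref{shell} gives
\[
R_N\le CY^{1/2}N^{-\alpha},\qquad\alpha=\frac{2k}3-\frac{17}{24}.
\]

Let $\mu\in\{3/2,5/2\}$. For $L\le N^{1/2}$, the first bound in \eqref{holder} yields
\[
\Big(\frac LN\Big)^\mu\iint\rho_N\rho_L\rd x\rd t\le CN^{(3-\mu)/2-k}.
\]
For $N^{1/2}\le L\le N$, the same quantity is at most $CY(L/N)^{3/2}(NL)^{-\alpha}$. This is monotone in $L$, so it does not exceed
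\[
CY\max\big\{N^{17/12-4k/3},\,N^{5/16-k}\big\}\le CYN^{1/3-k}.
\]
The last inequality uses $k\ge13/4$. Since $3/4-5/12=1/3$ and $1/4<1/3$, summation over $L$ gives
\begin{equation}\label{H}
N^\kappa H_N^{3/2}+N^kH_N^{5/2}\le CYN^{-\varepsilon}\log(2N).
\end{equation}

By \eqref{interp}, $\rho$ is bounded in $L^1\cap L^{(k+3)/3}$. For $k\ge3$ we have $1<6k/(2k+3)\le(k+3)/3$, so the HLS inequality bounds $E$ in $L^{2k}$. Taking $r=2k$ in \eqref{holder}, we obtain
\begin{equation}\label{J}
N^kJ_N\le CY^{\frac1{2k}}N^{\frac{17}{24k}-\frac23}\le CY^{1/2}N^{-1/3}.
\end{equation}

We insert \eqref{H} and \eqref{J} in \eqref{Y} and absorb the terms with large $N$ as in Step 1. This shows that $Y\le C$. With this bound, \eqref{H} and \eqref{J} control the right-hand side of \eqref{M} at the exponent $k+\varepsilon/2$. Hence $M_{k+\varepsilon/2}\le C$.

The increment $\varepsilon/2$ does not depend on $k$, so every moment is reached in finitely many steps. Letting $T'\to T$ completes the proof. \qed

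\section{Boundedness of the density}\label{sec:dens}

By Proposition \ref{moments} and \eqref{interp}, $\rho$ is bounded in $L^1\cap L^4$ on $[0,T)$. H\"older's inequality and the Calder\'on--Zygmund theorem give
\begin{equation}\label{field}
\|E(t)\|_{L^\infty}+\|\nabla E(t)\|_{L^4}\le C,\qquad t<T .
\end{equation}

\subsection{The trajectories through a point}
Fix $t\in(0,T)$ and $x\in\R^3$. For $0\le s\le t$, let $(X(s,v),V(s,v))$ be the state at time $t-s$ of the trajectory that passes through $(x,v)$ at time $t$. Then
\begin{equation}\label{traj}
X(s,v)=x-sv+\int_0^s(s-r)E(t-r,X(r,v))\rd r,\qquad|V(s,v)-v|\le C .
\end{equation}

\begin{lemma}\label{spread}
There is a measurable set $\Omega\subset\R^3$ with $|\R^3\setminus\Omega|\le C$ such that, for all Borel $F\ge0$,
\begin{equation}\label{push}
\int_\Omega F(X(s,v))\rd v\le\frac8{s^3}\int_{\R^3}F(y)\rd y,\qquad0<s\le t .
\end{equation}
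The constant $C$ does not depend on $(t,x)$.
\end{lemma}

\begin{proof}
Let $g(r,\cdot)$ be a large absolute multiple of the Hardy--Littlewood maximal function of $|\nabla E(t-r,\cdot)|$. It is bounded and continuous because $f$ is a smooth solution. By \eqref{field}, $\|g(r)\|_{L^4}\le C$. We have the classical pointwise inequality (see \cite{Ha})
\begin{equation}\label{maximal}
|E(t-r,y)-E(t-r,y')|\le|y-y'|\big(g(r,y)+g(r,y')\big).
\end{equation}
It holds for all $y,y'$, since both sides are continuous. Define the decreasing family of closed sets
\[
\Omega_s=\Big\{v:\ \int_0^sr\,g(r,X(r,v))\rd r\le\frac16\Big\},
\]
and let $\Omega=\Omega_t$.

Take $v,w\in\Omega_s$ and set $D=\sup_{0<r\le s}|X(r,v)-X(r,w)|/r$, which is finite. By \eqref{traj} and \eqref{maximal},
\[
|X(r,v)-X(r,w)+r(v-w)|\le rD/3,\qquad0<r\le s .
\]
This gives first $D\le\frac32|v-w|$, and then
\[
|X(s,v)-X(s,w)|\ge\tfrac s2|v-w| .
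\]
So $X(s,\cdot)$ is injective on $\Omega_s$ and its inverse is $(2/s)$-Lipschitz. Consequently \eqref{push} holds with the larger set $\Omega_s$ in place of $\Omega$.

If $v\notin\Omega$, then $v$ belongs to $\Omega_s$ exactly as long as the defining integral does not exceed $1/6$. Thus
\[
\int_0^ts\,g(s,X(s,v))\mathbf 1_{\Omega_s}(v)\rd s=\frac16 .
\]
By H\"older's inequality in $s$ and the estimate just proved on $\Omega_s$,
\[
|\R^3\setminus\Omega|\le6^4t^3\int_0^ts^4\int_{\Omega_s}g(s,X(s,v))^4\rd v\rd s
\le Ct^3\int_0^ts\,\|g(s)\|_{L^4}^4\rd s\le C .\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{density}}
Let $P=\int\jb w^Kf\rd w$, with $K$ as in Lemma \ref{gain}. By Proposition \ref{moments} and \eqref{interp}, $P$ is bounded in $L^4(\R^3)$ on $[0,T)$.

We integrate the inequality $Q(f)\le Q^+(f,f)$ along trajectories. Using \eqref{gainmom} and the second part of \eqref{traj}, we find
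\[
f(t,x,v)\le C\jb v^{-4}\Big(1+\int_0^tP(t-s,X(s,v))\rd s\Big).
\]
We use this bound on $\Omega$ and the Pauli bound on its complement. H\"older's inequality and Lemma \ref{spread} give
\begin{align*}
\rho(t,x)&\le|\R^3\setminus\Omega|+C+C\int_0^t\Big(\int_\Omega P(t-s,X(s,v))^4\rd v\Big)^{1/4}\rd s\\
&\le C+C\int_0^ts^{-3/4}\|P(t-s)\|_{L^4}\rd s\le C .
\end{align*}
The constant does not depend on $(t,x)$. \qed

\subsection{Proof of Theorem \ref{main}}
By Proposition \ref{local} below, there is a unique maximal smooth solution on an interval $[0,T)$, and its density is unbounded if $T<\infty$. Proposition \ref{density} excludes this. Hence $T=\infty$. \qed

\appendix
\section{}\label{app}

We include the local theory, which follows the usual scheme for the Vlasov--Poisson system \cite{Ba,Re}.

\begin{proposition}\label{local}
Under the assumptions of Theorem \ref{main}, there is a unique maximal smooth solution with datum $f_0$, defined on $[0,T)$ for some $T>0$. If $T<\infty$, then $\sup_{t<T}\|\rho(t)\|_{L^\infty}=\infty$.
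\end{proposition}

\begin{proof}
Let $k\ge7$ and $\|g\|_{n,k}=\sum_{|\alpha|\le n}\|\partial_z^\alpha g\|_k$. The norm $\|g\|_7$ controls $I(g)$ in $L^\infty$, the density of $g$ in $L^1\cap L^\infty$, and its field in $L^\infty$. Write $Q(f)=(1-f)G(f)-f\Lambda(f)$, where
\[
G(f)=\iint Bf'f_*'(1-f_*)\rd\sigma\rd v_*,\qquad\Lambda(f)=\iint Bf_*(1-f')(1-f_*')\rd\sigma\rd v_* .
\]
After expansion, $Q$ is a sum of multilinear operators of degree at most four. They commute with translations in $z$, and so obey the Leibniz rule. Each contains a pair of factors evaluated at $(v',v_*')$ or at $(v,v_*)$. By \eqref{tame}, each is bounded for the norm $\|\cdot\|_k$. Moreover, $I(f)\le C+\rho$ when $0\le f\le1$.

Along trajectories, the logarithmic derivative of $\jb z^k$ is at most $k(1+|E|)$. Differentiating \eqref{sys}, we therefore obtain, in integrated form,
\begin{align}
\tfrac{\mathrm d}{\mathrm dt}\|f\|_k&\le C\big(1+\|\rho\|_{L^1\cap L^\infty}\big)\|f\|_k,\label{a1}\\
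\tfrac{\mathrm d}{\mathrm dt}\|f\|_{1,k}&\le C\big((1+\|f\|_k)^3+\|\nabla E\|_{L^\infty}\big)\|f\|_{1,k},\label{a2}\\
\tfrac{\mathrm d}{\mathrm dt}\|f\|_{n,k}&\le C\big(1+\|f\|_{n-1,k}\big)^3\|f\|_{n,k},\qquad n\ge2.\label{a3}
\end{align}
In \eqref{a3} we used $\|\nabla^jE\|_{L^\infty}\le C\|f\|_{j,7}$. In the same way, two solutions satisfy
\begin{equation}\label{a4}
\tfrac{\mathrm d}{\mathrm dt}\|f-\tilde f\|_7\le C\big(1+\|f\|_{1,7}+\|\tilde f\|_{1,7}\big)^3\|f-\tilde f\|_7,
\end{equation}
which proves uniqueness.

For existence, start from $f^0=f_0$. Given $f^j$ with field $E^j$, solve the linear problem
\[
(\partial_t+v\cdot\nabla_x+E^j\cdot\nabla_v)f^{j+1}=(1-f^{j+1})G(f^j)-f^{j+1}\Lambda(f^j),\qquad f^{j+1}(0)=f_0 .
\]
Since $G(f^j),\Lambda(f^j)\ge0$ when $0\le f^j\le1$, all iterates take values in $[0,1]$. The integrated inequalities \eqref{a1}--\eqref{a3} hold with each norm replaced by its maximum over $f^0,\dots,f^{j+1}$. The first two, with $k=7$, bound $\|f^j\|_{1,7}$ uniformly on a time interval that depends only on $\|f_0\|_{1,7}$. Each remaining inequality is linear in its highest norm, so all norms $\|f^j\|_{n,k}$ are bounded on the same interval. The analogue of \eqref{a4} for successive differences gives convergence in $\|\cdot\|_7$, and interpolation gives convergence in $\mathcal S$, uniformly in time. The limit is a smooth solution.

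Finally, suppose that the maximal time $T$ is finite and that $\rho$ is bounded on $[0,T)$. Then $\|f\|_7$ is bounded by \eqref{a1}. The logarithmic estimate \cite{Ba,Re}
\[
\|\nabla E\|_{L^\infty}\le C\big(1+\|\rho\|_{L^1\cap L^\infty}\big)\log\big(2+\|\nabla\rho\|_{L^\infty}\big)
\]
and \eqref{a2} show that $\|f\|_{1,7}$ is bounded as well. The solution then extends beyond $T$, a contradiction.
\end{proof}

\end{document}
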